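\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\numberwithin{equation}{section}

\newcommand\bC{\mathbb{C}}
\newcommand\bP{\mathbb{P}}
\newcommand\bL{\mathbb{L}}
\newcommand\sW{\mathscr{W}}
\newcommand\cF{\mathcal{F}}
\newcommand\cR{\mathcal{R}}
\newcommand\pH{{}^{p}\!H}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\grad}{grad}

\title[Morse numbers and tame polynomials]{Morse numbers and a topological characterization of tame polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a complex polynomial with arbitrary singularities, affine or at infinity, whose Hessian determinant is not identically zero. We prove that its Morse number equals the top Betti number of its general fibre if and only if $f$ is tame, and we bound the difference in terms of the speeds at which Morse points escape to infinity. The results hold on singular affine varieties, in intersection cohomology.
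\end{abstract}

\maketitle

\section{Introduction}

Morse points are counted in order to count cycles. For a holomorphic germ with an isolated singularity the two counts agree: every Morsification has as many Morse points as there are spheres in the Milnor fibre \cite{Bri}. Broughton \cite{Bro} found the global counterpart. He called a polynomial $f\colon\bC^{n+1}\to\bC$ \emph{tame} if $\|\grad f\|$ is bounded away from $0$ outside a compact set. He proved that the general fibre is then a bouquet of $n$-spheres, one for each Morse point of a small general perturbation $f-t\ell$ by a linear form.

For an arbitrary $f$, Maxim and Tib\u ar \cite{MT} call the number $m_f$ of these points the \emph{Morse number}, and they prove the inequality
\[
 b_n(f)\le m_f,
\]
where $b_n(f)$ is the top Betti number of the general fibre. It rests on the semicontinuity theorem of \cite{ST2}, for which see also \cite{MM}. They compute how many Morse points converge to each attractor as $t\to0$. They also show that Morse points may escape to infinity in two ways, with bounded or with unbounded values of $f$. Escaping points are excluded by hypothesis in the topological formulas for the total Morse number given in \cite{MRW}. This leads to the question:

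\smallskip
\noindent ``\emph{when does the Morse number count the cycles of the general fibre, and how many cycles does an escaping Morse point take away?}''
\smallskip

The classical numerical criteria for regularity at infinity \cite{HL,Pa,ST1,Ti} require two variables, or isolated singularities at infinity. Moreover, they do not detect tameness. The polynomial of \cite[\S5.3]{MT} has isolated critical points and no atypical fibre at infinity, but one of its Morse points escapes.

We answer the question with no assumption on the singularities. \emph{If $m_f>0$, that is, if the Hessian determinant does not vanish identically, then}
\[
 b_n(f)=m_f\quad\Longleftrightarrow\quad f \text{ \emph{is tame}.}
\]
Thus Broughton's analytic condition is necessary as well as sufficient. The hypothesis $m_f>0$ cannot be removed, see \S\ref{ex:zero}. For every polynomial, however, tameness is equivalent to the constancy of the Euler characteristic of the general fibre under all small linear perturbations.

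The loss of cycles is governed by speeds. We say that a Morse point $x(t)$ has \emph{rate} $\rho>0$ if $\|x(t)\|\asymp|t|^{-\rho}$, and rate $0$ if it stays bounded. If $\rho_1,\dots,\rho_{m_f}$ are the rates in a general linear Morsification, then
\[
 b_n(f)\le m_f-\sum_i\min(1,\rho_i).
\]
A non-tame polynomial may have no escaping trajectory in a general direction, see \S\ref{ex:xyz}, so this inequality alone does not prove the equivalence. We consider instead the hypersurface $\Delta$ of all $\ell$ for which $f-\ell$ is not tame. At a general point of $\Delta$, a Morse point which escapes with rate $\rho$ in the transverse direction takes away \emph{exactly} $\min(1,\rho)$ cycles. There the two ways of escaping correspond to $\rho<1$ and $\rho>1$.

We work on a possibly singular affine variety, as in \cite{MT}. The precise statements are Theorems \ref{t:euler}, \ref{t:main} and \ref{t:rates}. Corollary \ref{c:ed} describes the atypical Euclidean distance discriminant of a smooth variety of any dimension; this set was introduced and studied for plane curves in \cite{JST}. We do not obtain a criterion for an individual value to be atypical, and we do not treat germs.

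Our tools are Brylinski's Radon transform \cite{Bry} and Ernstr\"om's formula \cite{Er}, applied to the graph of $f$. Perverse sheaves with vanishing cohomology along affine lines are a familiar device in the theory of exponential sums, see \cite{Ka}. The closest earlier work in method is that of Ito and Takeuchi \cite{IT,Ta}, who use the same Lagrangian correspondences to describe the smooth locus, the rank and the multiplicities of Fourier transforms of $\mathcal D$-modules. A local theorem of a similar kind, on equality in the bound for the \emph{lowest} Betti number of a Milnor fibre, is due to L\^e and Massey \cite{LM}.

\section{Linear Morsifications and escape rates}\label{s:morse}

Let $X\subset\bC^N$ be a closed irreducible variety of dimension $n+1\ge2$, with an algebraic Whitney stratification $\sW$ having connected strata. Let $f$ be a polynomial on $\bC^N$, and let $\bL$ be the vector space of linear forms. We set
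\[
 F_{c,\ell}:=X\cap\{f-\ell=c\},
\]
and we write $F_\ell$ for this fibre when $c$ is general, $\ell$ being fixed.

All complexes have complex coefficients and are algebraically constructible. We refer to \cite{BBD,Di,KS} for perverse sheaves. We write $\chi(A)$ for the stalkwise Euler characteristic of a complex $A$. By Kashiwara's index theorem, a perverse sheaf $A$ on a manifold satisfies
\begin{equation}\label{eq:index}
 \chi(A)=\sum_Z a_Z(-1)^{\dim Z}\Eu_Z,\qquad a_Z\ge0,
\end{equation}
where $Z$ runs over closed irreducible subvarieties and $\Eu$ is the local Euler obstruction. The microsupport of $A$ is the union of the conormal spaces of those $Z$ for which $a_Z>0$.

Let $P$ be the intersection complex of $X$, normalized to be perverse. For $V\in\sW$, let $n_V$ be the coefficient of $\overline V$ in \eqref{eq:index} for $A=P$. The open stratum has $n_V=1$. \emph{From now on we only consider strata with $n_V>0$.} If $X$ is smooth, we take $X$ as the only stratum. We set
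\[
 b(f):=\dim H^0(X,F_0;P)=\dim IH^{n+1}(X,F_0).
\]
For smooth $X$ this is $b_{n+1}(X,F_0)$, and for $X=\bC^{n+1}$ it is $b_n(f)$.

\subsection{The Morse correspondences and their discriminants}\

Let $T^*_{\overline V}\bC^N$ be the conormal space of $\overline V$. The set
\[
 M_V:=\bigl\{(x,\ell)\in\bC^N\times\bL \mid (x,df(x)-\ell)\in T^*_{\overline V}\bC^N\bigr\}
\]
is closed and irreducible of dimension $N$. Let $m_V$ be the degree of the projection $\gamma_V\colon M_V\to\bL$, with $m_V=0$ if it is not dominant. This is the number of Morse points on $V$ of a general linear Morsification $f-t\ell$. Let $\Delta_V\subset\bL$ be the set of points which have no neighbourhood over which $\gamma_V$ is proper.

\begin{definition}\label{d:tame}
The \emph{Morse number} of $f$ on $X$ is $m_f:=\sum_Vn_Vm_V$. The \emph{escape locus} is $\Delta:=\bigcup_V\Delta_V$. We say that $f$ is \emph{tame} on $X$ if $0\notin\Delta$.
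\end{definition}

For $X=\bC^{n+1}$ the map $\gamma_X$ is the gradient, and we recover the definitions of \cite{MT} and \cite{Bro}.

If $m_V=0$, every non-empty fibre of $\gamma_V$ is affine of positive dimension, so $\Delta_V$ is the closure of the image. If $m_V>0$, then $\Delta_V$ is empty or a hypersurface, as in \cite{Je}. Indeed, consider the characteristic polynomials of the coordinates $x_j$ over the field $\bC(\bL)$. The $x_j$ are bounded over a neighbourhood of $\ell$ exactly when the coefficients of these polynomials are regular at $\ell$. Hence $\Delta_V$ is the union of the polar divisors of the coefficients.

The critical value $c:=f(x)-\ell(x)$ is a function on $M_V$. The \emph{discriminant} $D_V\subset\bC\times\bL$ is the closure of the image of $(c,\ell)$. Since $df(x)-\ell$ is conormal to $V$, we have on the regular part of $M_V$
\begin{equation}\label{eq:dc}
 dc=-\sum_jx_j\,d\ell_j .
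\end{equation}
Therefore $D_V$ is generically finite over its image in $\bL$. When $m_V=0$ we denote the degree of $D_V\to\Delta_V$ by $\delta_V\ge1$. When $m_V>0$, formula \eqref{eq:dc} recovers $x$ from $c$. So in this case $M_V\to D_V$ is birational, and $D_V$ is a hypersurface.

\subsection{Escape rates along a hypersurface}\

Suppose that $m_V>0$. Let $S\subset\bL$ be an irreducible hypersurface and $\ell_0\in S$ a general point. Choose local coordinates $(s,y)$ at $\ell_0$ with $S=\{s=0\}$. Over $\{s\ne0\}$ the algebraic map $\gamma_V$ is an unramified covering. The Morse points $x^{(i)}$ and their critical values $c_i$, for $1\le i\le m_V$, are thus Laurent--Puiseux series in $s$ with coefficients holomorphic in $y$. By the generality of $\ell_0$, the leading coefficients which occur below do not vanish there.

The \emph{rate} $\rho_i\ge0$ is the order of the pole of $x^{(i)}$ along $S$. It is $0$ if there is no pole.

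\begin{lemma}\label{l:rates}
\begin{enumerate}
\item[(a)] $S\subset\Delta_V$ if and only if some $\rho_i$ is positive.
\item[(b)] No $\rho_i$ equals $1$. If $\rho_i>1$, then $c_i\to\infty$ as $s\to0$. If $\rho_i<1$, then $c_i$ has a finite limit $c_i^0(y)$, and $\min\bigl(1,\ord_s(c_i-c_i^0)\bigr)=1-\rho_i$.
\item[(c)] The line $\bC\times\{\ell_0\}$ meets $D_V$ in a finite set, and
\[
 \sum_{c\in\bC}\Eu_{D_V}(c,\ell_0)=m_V-\sum_i\min(1,\rho_i).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the description of $\Delta_V$ given above.

For (b), let $r$ be the least non-zero exponent of $s$ in $c_i$, with $r=\infty$ if there is none. Then $\partial_sc_i$ has order $r-1$, and the derivatives in $y$ have order at least $\min(r,0)$. By \eqref{eq:dc} we get $\rho_i=\max(0,1-r)$, which proves (b). We note for later use that, when $\rho_i>0$, the leading term of $\sum_jx^{(i)}_jd\ell_j$ is a multiple of $ds$.

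For (c), the hypersurface $D_V$ is the closure of its part over $\{s\neq0\}$, which is the union of the graphs of the $c_i$. So it meets the line exactly at the points $(c_i^0,\ell_0)$ with $\rho_i<1$. At such a point its reduced equation is $\prod(c-c_i)$, where the product is over the indices with that limit. By generality the corresponding functions $c_i^0(y)$ coincide. By (b), the multiplicity of the product is $\sum(1-\rho_i)$. Finally, our point is general on a subvariety of codimension one in $D_V$, and at such a point the Euler obstruction equals the multiplicity.
\end{proof}

\begin{definition}\label{d:weight}
The \emph{weight} of an irreducible hypersurface $S\subset\bL$ is
\[
 w_S:=\sum_{m_V>0}n_V\sum_{i=1}^{m_V}\min(1,\rho_{V,i})
 \ +\sum_{m_V=0,\ \Delta_V=S}n_V\delta_V ,
\]
where the $\rho_{V,i}$ are the rates along $S$ of the Morse points on $V$.
\end{definition}

Thus $w_S>0$ if and only if $S\subset\Delta$. If $X$ is smooth and $m_f>0$, the weight is simply $\sum_i\min(1,\rho_i)$.

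\section{The Euler characteristic of the fibres}\label{s:euler}

\subsection{The Radon transform of the graph}\

Let $\bP=\bP^{N+1}$, and let $p$ and $q$ be the projections of the point-hyperplane incidence variety to $\bP$ and to its dual $\check\bP$. The Radon transform is $\cR A:=Rq_*p^*A[N]$. Its stalk at a hyperplane $H$ is $R\Gamma(H,A)[N]$. We use the following facts. The first two are in \cite{Bry}, see also \cite[Chapter IV]{KW}, and the third is in \cite{Er}.

\begin{enumerate}
\item[(R1)] If $A$ is perverse, then $\pH^i(\cR A)$ is a constant perverse sheaf for $i\ne0$.
\item[(R2)] The functor $\cR^0:=\pH^0\circ\cR$ induces an equivalence between the abelian categories of perverse sheaves on $\bP$ and on $\check\bP$, each taken modulo the Serre subcategory of constant perverse sheaves.
\item[(R3)] If $Z\subsetneq\bP$ is closed and irreducible, with dual variety $Z^\vee$, then the function $H\mapsto(-1)^{N+\dim Z}\int_H\Eu_Z\,d\chi$ differs from $(-1)^{\dim Z^\vee}\Eu_{Z^\vee}$ by a constant.
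\end{enumerate}

Let $j\colon X\to\bC^{N+1}\subset\bP$ be the graph embedding $x\mapsto(x,f(x))$. We identify $(c,\ell)$ with the hyperplane $\{z=\ell(x)+c\}$, where $z$ is the last coordinate. This makes $\bC\times\bL$ an affine chart of $\check\bP$, and the hyperplane $(c,\ell)$ cuts out $F_{c,\ell}$ on $X$. In this chart, the dual variety of $\overline{j(V)}$ is $D_V$.

The trace of the hyperplane $(c,\ell)$ on the hyperplane at infinity $H^\infty$ does not depend on $c$. Hence the transform of a constructible function supported on $H^\infty$ is a function of $\ell$ alone.

\subsection{Jumps of the Euler characteristic}\

We set
\[
 e:=\sum_Vn_V(-1)^{N-\dim D_V}\Eu_{D_V},\qquad
 \varepsilon(\ell):=\chi(X,F_\ell;P),
\]
and we denote by $e_{\rm gen}(\ell)$ the value of $e(c,\ell)$ for general $c$. For smooth $X$ we have $\varepsilon(\ell)=(-1)^{n+1}\bigl(\chi(X)-\chi(F_\ell)\bigr)$.

\begin{theorem}\label{t:euler}
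Let $f$ be any polynomial function on $X$.
\begin{enumerate}
\item[(a)] For all $(c,\ell)$ we have $\chi(F_{c,\ell};P)-\chi(F_\ell;P)=e(c,\ell)-e_{\rm gen}(\ell)$. Consequently
\begin{equation}\label{eq:eps}
 \varepsilon(\ell)=\sum_{c\in\bC}\bigl(e(c,\ell)-e_{\rm gen}(\ell)\bigr).
\end{equation}
\item[(b)] If $\ell\notin\Delta$, then $\varepsilon(\ell)=m_f$. If $\ell$ is a general point of an irreducible component $S$ of $\Delta$, then $\varepsilon(\ell)\ne m_f$. If moreover $S$ is a hypersurface, then $\varepsilon(\ell)=m_f-w_S$.
\item[(c)] The function $f$ is tame if and only if $\varepsilon$ is constant in a neighbourhood of $0\in\bL$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The function $\chi(j_!P)$ differs from $\sum n_V(-1)^{\dim V}\Eu_{\overline{j(V)}}$ by a function supported on $H^\infty$. By (R3), the difference $\chi(F_{c,\ell};P)-e(c,\ell)$ depends only on $\ell$. This is the first formula. Integrating it over $c\in\bC$ with respect to the Euler characteristic gives \eqref{eq:eps}.

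(b) We evaluate the contribution of each stratum to \eqref{eq:eps}. Suppose first that $\ell\notin\Delta_V$. If $m_V=0$, then $D_V$ has no point over $\ell$ and contributes nothing. If $m_V>0$, then $D_V$ is finite over $\bL\setminus\Delta_V$. By \eqref{eq:dc} and the local boundedness of $x$, every covector in its conormal space there is a multiple of some $dc+\sum x_jd\ell_j$. So no non-zero conormal covector is pulled back from $\bL$. The direct image of $\Eu_{D_V}$ is therefore constant on $\bL\setminus\Delta_V$, by the compatibility of characteristic cycles with proper direct images \cite[Chapter IX]{KS}. Its value is $m_V$. In both cases $V$ contributes $n_Vm_V$. This proves the first assertion.

Now let $\ell$ be general in a component $S$ of $\Delta$ of codimension $k$. A stratum with $m_V=0$ and $\ell\in\Delta_V$ has $\Delta_V=S$. The line $\bC\times\{\ell\}$ then meets $D_V$ in $\delta_V$ smooth points, and $V$ contributes $(-1)^kn_V\delta_V$.

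If $k=1$, the strata with $m_V>0$ are covered by Lemma \ref{l:rates}(c), and we obtain $\varepsilon(\ell)=m_f-w_S$. If $k\ge2$, then $\ell$ lies in none of the hypersurfaces $\Delta_V$ with $m_V>0$. Therefore
\[
 \varepsilon(\ell)-m_f=(-1)^k\sum_{\Delta_V=S}n_V\delta_V\ne0 .
\]

(c) This follows from (b), since $\Delta$ is a proper closed algebraic subset of $\bL$.
\end{proof}

\section{The top Betti number}\label{s:betti}

Theorem \ref{t:euler}(c) compares all the small linear perturbations of $f$. We now show that, when $m_f>0$, a single Betti number of $f$ itself decides tameness.

\begin{theorem}\label{t:main}
Let $f$ be a polynomial function on $X$ with $m_f>0$.
\begin{enumerate}
\item[(a)] The escape locus $\Delta$ is empty or of pure codimension one.
\item[(b)] Let $\ell$ be a general point of a component $S$ of $\Delta$. Then $IH^i(X,F_\ell)=0$ for $i\ne n+1$, and $b(f-\ell)=m_f-w_S$.
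\item[(c)] Let $S$ run over the components of $\Delta$ through $0$, and let $c$ be general. Then
\begin{equation}\label{eq:twosided}
 \max_S w_S\ \le\ m_f-b(f)\ \le\ \sum_Sw_S\mult_0S+\sum_{m_V>0}n_V\mult_{(c,0)}D_V ,
\end{equation}
where the maximum of the empty set is $0$.
\end{enumerate}
In particular, $b(f)=m_f$ if and only if $f$ is tame.
\end{theorem}

The last assertion follows from \eqref{eq:twosided}. If $f$ is not tame, the left side is positive by (a). If $f$ is tame, the $D_V$ are finite over a neighbourhood of $0$, and the right side is zero. Note also that part (a) is not automatic on a singular variety, since an individual $\Delta_V$ may have large codimension.

Our second bound involves only the trajectories studied in \cite{MT}.

\begin{theorem}\label{t:rates}
Let $f$ be any polynomial function on $X$, and let $\ell\in\bL$ be general. Let $\rho_{V,i}\ge0$ be the orders of the poles at $t=0$ of the Morse points of $f-t\ell$ on $V$. Then
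\[
 b(f)\le m_f-\sum_Vn_V\sum_{i=1}^{m_V}\min(1,\rho_{V,i}).
\]
\end{theorem}

\subsection{Proof of Theorem \ref{t:main}}\

\subsubsection{A perverse sheaf of relative cycles}
Let $\pi\colon\bC\times\bL\to\bL$ be the projection, and let $K$ be the restriction of $\cR(j_!P)$ to $\bC\times\bL$. Its stalks are $R\Gamma_c(F_{c,\ell},P)[N]$. The complex $R\pi_!K$ is constant, with stalk $R\Gamma_c(X,P)[N]$. We define $L$ by completing the adjunction map to a triangle
\begin{equation}\label{eq:triangle}
 L\longrightarrow K\longrightarrow\pi^!R\pi_!K\overset{+1}{\longrightarrow}.
\end{equation}
The next lemma does not require $m_f>0$.

\begin{lemma}\label{l:L}
The complex $L$ is perverse, and $R\pi_!L=0$. The map $L\to\pH^0K$ has constant kernel and cokernel. For every $\ell$ and for general $c$,
\begin{equation}\label{eq:stalk}
 \mathcal H^{i-N-1}(L)_{(c,\ell)}\cong IH^{n+1-i}(X,F_\ell)^* .
\end{equation}
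Over $\bL\setminus\Delta$ we have $\chi(L)=(-1)^{N+1}(m_f-e)$.
\end{lemma}

\begin{proof}
The fibres of $\pi$ are affine lines, so $R\pi_!\pi^!\cong\mathrm{id}$. Hence $R\pi_!L=0$.

Since $j$ is an affine embedding, $j_!P$ is perverse. By (R1) and \eqref{eq:triangle}, the sheaves $\pH^iL$ with $i\ne0$ are constant, and so are the kernel and the cokernel of $\pH^0L\to\pH^0K$. The functor $R\pi_!$ has perverse amplitude $[0,1]$, so its perverse spectral sequence degenerates. Thus $R\pi_!\,\pH^iL=0$ for every $i$. A non-zero constant sheaf is not killed by $R\pi_!$. Hence $L$ is perverse.

Restrict the second arrow of \eqref{eq:triangle} to $\bC\times\{\ell\}$, shift it by $[-N]$, and take the Verdier dual. Since $P$ is self-dual, we obtain the natural map from the constant complex $R\Gamma(X,P)$ to $R(f-\ell)_*P$. By generic local triviality \cite{Ve}, its stalk at a general $c$ is the restriction $R\Gamma(X,P)\to R\Gamma(F_\ell,P)$. It follows that the dual of $L_{(c,\ell)}$ is $R\Gamma(X,F_\ell;P)[-N-1]$, which is \eqref{eq:stalk}.

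Finally, $\chi(L)=(-1)^N\bigl(\chi(F_{c,\ell};P)-\chi(X;P)\bigr)$. Off $\Delta$ we have $e_{\rm gen}=0$ and $\varepsilon=m_f$, so Theorem \ref{t:euler}(a) gives the last assertion.
\end{proof}

Let $D$ be the union of the hypersurfaces $D_V$ with $m_V>0$. By Lemma \ref{l:L} and \eqref{eq:index}, over $\bL\setminus\Delta$ the microsupport of $L$ is contained in the union of the zero section and the conormal space of $D$.

\subsubsection{There is no quotient at infinity}
From now until the end of this proof we assume $m_f>0$. By (R2), the sheaf $\cR^0(j_{!*}P)$ has exactly one non-constant simple constituent $\widetilde T$. Let $T$ be its restriction to $\bC\times\bL$. The sheaves $j_{!*}P$ and $j_!P$ agree off $H^\infty$. Hence, by (R1) and (R3),
\begin{equation}\label{eq:T}
 \chi(T)-(-1)^Ne\quad\text{depends only on }\ell .
\end{equation}
As $m_f>0$, the function $\chi(T)$ is not constant on a general line $\bC\times\{\ell\}$. So $T$ is a non-constant simple perverse sheaf whose support dominates $\bL$. It is a constituent of $\pH^0K$, and hence of $L$.

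\begin{lemma}\label{l:noquot}
If $S\subsetneq\bL$ is a closed algebraic subset, then $L$ has no non-zero quotient supported on $\bC\times S$.
\end{lemma}

\begin{proof}
By adjunction, $j_!P$ has no non-zero quotient supported on $H^\infty$. Since $P$ is simple, every proper subobject of $j_!P$ is therefore supported on $H^\infty$, and so lies in the kernel of $j_!P\to j_{!*}P$. In other words, every non-zero quotient of $j_!P$ surjects onto $j_{!*}P$. This remains true modulo constant sheaves. By (R2), every non-constant quotient of $\cR^0(j_!P)$ has $\widetilde T$ as a constituent.

Let $Q\neq0$ be a quotient of $L$ supported on $\bC\times S$. The constant kernel of $L\to\pH^0K$ maps to zero in $Q$, and the cokernel is constant too. So $\pH^0K$ has a quotient $Q'$ whose non-constant constituents are those of $Q$.

Let $u\colon\bC\times\bL\to\check\bP$ be the inclusion, which is affine. The image of $\cR^0(j_!P)\to Ru_*Q'$ restricts to $Q'$. It is therefore non-constant, and has $\widetilde T$ as a constituent. Hence $T$ is a constituent of $Q'$, and then of $Q$. This is impossible, because the support of $T$ dominates $\bL$.
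\end{proof}

We can now prove part (b), for any irreducible hypersurface $S\subset\Delta$. At a general point of $\bC\times S$, the perverse sheaf $L$ has cohomology only in degrees $-N-1$ and $-N$. The group in degree $-N$ is the general stalk of the largest quotient of $L$ supported on $\bC\times S$, so it vanishes by Lemma \ref{l:noquot}. By \eqref{eq:stalk}, $IH^*(X,F_\ell)$ is concentrated in degree $n+1$. Its dimension is then $\varepsilon(\ell)=m_f-w_S$, by Theorem \ref{t:euler}(b).

\subsubsection{Purity of the escape locus}
Suppose that $\Delta$ has a component $S$ of codimension at least $2$. Let $U\subset\bL$ be the complement of the other components. We work over $U$, where $D$ is finite. We shall show that $\varepsilon$ is constant on $U$, which contradicts Theorem \ref{t:euler}(b).

The sheaf $T$ is a shifted local system, possibly zero, outside $D\cup(\bC\times S)$. It is simple, its support has dimension at least $N$, and $\bC\times S$ has codimension at least $2$. Hence it is a shifted local system on $(\bC\times U)\setminus D$. Let $\overline T$ be its intermediate extension to $\bP^1\times U$, and let $\bar\pi\colon\bP^1\times U\to U$ be the projection. Since $D$ is finite over $U$, the restriction of $\overline T$ to $\{\infty\}\times U$ is a local system in degree $-N-1$. By \eqref{eq:T} and \eqref{eq:eps}, the function
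\[
 \chi(R\bar\pi_*\overline T)-(-1)^N\varepsilon
\]
is constant on $U$. It remains to show that $R\bar\pi_*\overline T$ has locally constant cohomology.

This is true over $U\setminus S$. Indeed, the microsupport of $\overline T$ there contains no non-zero covector pulled back from $U$, as we saw for the conormal space of $D$ in the proof of Theorem \ref{t:euler}(b).

The simple sheaf $\overline T$ is of geometric origin. By the decomposition theorem \cite[\S6.2]{BBD}, $R\bar\pi_*\overline T$ is a direct sum of shifted intersection complexes. Suppose that one of them has support $S'\ne U$. Then $S'\subset S$. By the relative hard Lefschetz theorem \cite[\S6.2]{BBD}, for general $\ell\in S'$ we have
\begin{equation}\label{eq:high}
 H^i(\bP^1\times\{\ell\},\overline T)\ne0\quad\text{for some } i\ge-\dim S'\ge2-N .
\end{equation}
However, $\mathcal H^{-N-1}(\overline T)$ contributes only in degrees at most $1-N$. On the fibre, the other cohomology sheaves are supported at the finitely many points of $D$. These are general points of proper subvarieties of the support of $\overline T$, of dimension $\dim S'$. By the strict support condition, the stalks there vanish in degrees $\ge-\dim S'$. This contradicts \eqref{eq:high}.

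Every summand is therefore the intersection complex of a local system on $U\setminus S$. Such a local system extends to $U$, because $S$ has codimension at least $2$. So the summands are shifted local systems, and part (a) is proved.

\subsubsection{The two bounds}
Let $\cF:=\mathcal H^{-N-1}(L)$. Its general rank is $m_f$, and $\dim\cF_{(c,0)}=b(f)$ for general $c$. By the cosupport condition, the complex $R\Gamma_ZL$ vanishes in degrees below $k-N-1$ when $Z$ has codimension $k$. Hence $\cF$ has no non-zero local section supported on a proper analytic subset, and its sections extend across analytic subsets of codimension $2$.

By the first property, a section of $\cF$ on a small ball is determined by its germ at any one point. So the dimension of the stalks of $\cF$ is lower semicontinuous. If $0\in S$, then $(c,0)$ is a limit of general points of $\bC\times S$, and (b) gives $b(f)\le m_f-w_S$. In the same way $b(f)\le m_f$. This is the left inequality in \eqref{eq:twosided}.

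For the right inequality, let $B$ be a small ball centred at $(c,0)$, and let $\Theta:=D\cup(\bC\times\Delta)$. The sheaf $\cF$ is a local system off $\Theta$. A general line passing near $(c,0)$ meets $\Theta\cap B$ transversally in $\mult_{(c,0)}\Theta$ points $p_k$, and it meets every local branch of $\Theta$. Join a base point of this line to the $p_k$ by disjoint paths. The corresponding meridians generate $\pi_1(B\setminus\Theta)$, see \cite{HaL}.

Transport along the paths identifies each $\cF_{p_k}$ with a subspace $E_k$ of the general stalk $\bC^{m_f}$. A vector of $\bigcap_kE_k$ is fixed by all the meridians, so it defines a section on $B\setminus\Theta$. This section extends across each $p_k$. It then extends across the general part of each branch of $\Theta$, which is connected, and finally to all of $B$. Thus
\[
 \cF_{(c,0)}=\bigcap_kE_k .
\]
If $p_k\in\bC\times S$, then $E_k$ has codimension $w_S$ by (b). If $p_k\in D_V$, then $E_k$ has codimension at most $n_V$, by the formula for $\chi(L)$ in Lemma \ref{l:L}. Adding the codimensions gives the right inequality. This completes the proof of Theorem \ref{t:main}. \qed

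\subsection{Proof of Theorem \ref{t:rates}}\

Restriction to a hypersurface lowers perverse degrees by at most one. So the complex $L|_{\bC\times\{0\}}[-N]$ lies in perverse degrees $\ge0$. Let $A$ be its $\pH^0$. By \eqref{eq:stalk}, the general rank of $A$ is $b(f)$. The amplitude argument in the proof of Lemma \ref{l:L} gives $R\Gamma_c(\bC,A)=0$. Let $a_c$ be the coefficient of the point $c$ in \eqref{eq:index} for $A$. Taking Euler characteristics, we obtain
\begin{equation}\label{eq:sumac}
 b(f)=\sum_{c\in\Sigma}a_c,\qquad\Sigma:=\{c\mid a_c>0\}.
\end{equation}
The finite set $\Sigma$ does not depend on $\ell$.

Consider the plane $\Pi:=\bC\times\bC\ell$, with coordinates $(c,t)$, and the inclusion $\iota$ of the line $\{t=0\}$. Let $L':=\pH^0(L|_\Pi[1-N])$, and let $L''$ be the kernel of $L'\to\iota_*\,\pH^0\iota^*L'$. Then $\pH^0\iota^*L''=0$, and $\pH^{-1}\iota^*L''=\pH^{-1}\iota^*L'=A$. Therefore $\iota^*L''=A[1]$.

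For small $t\ne0$ the form $t\ell$ is general, and $\Pi$ is transverse to $D$. In this region $L''$ equals $L|_\Pi[1-N]$. It has coefficient $n_V$ along the curve $C_V$ traced by the critical values of $f-t\ell$ on $V$. Comparing \eqref{eq:index} for $L''$ at $(c,0)$ and at a general point of $\{t=0\}$, we get
\begin{equation}\label{eq:ac}
 a_c=\sum_Vn_V\mult_{(c,0)}C_V-a'_c\ \le\ \sum_Vn_V\mult_{(c,0)}C_V ,
\end{equation}
where $a'_c\ge0$ is the coefficient of the point $(c,0)$ for $L''$.

To compute the multiplicities, we write linear forms as $t\cdot(1,y_2,\dots,y_N)$. Near a general value of $y$, the Morse points $x^{(i)}$ and their values $c_i$ are Laurent--Puiseux series in $t$, with coefficients holomorphic in $y$. If the limit of $c_i$ at $t=0$ is a non-constant function of $y$, then it avoids $\Sigma$ for general $y$. So a value which tends to some $c\in\Sigma$ has the form
\[
 c_i=c+\alpha(y)t^r+\cdots,\qquad r>0,
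\]
where we put $r=\infty$ if $c_i\equiv c$. By \eqref{eq:dc},
\[
 \partial_tc_i=-x_1^{(i)}-\sum_{j\ge2}y_jx_j^{(i)},\qquad\partial_{y_j}c_i=-t\,x_j^{(i)} .
\]
Thus $x^{(i)}$ has order exactly $r-1$, and $\min(1,r)=1-\rho_{V,i}$. It follows that $\mult_{(c,0)}C_V=\sum(1-\rho_{V,i})$, the sum being over the Morse points whose value tends to $c$. Together with \eqref{eq:sumac} and \eqref{eq:ac}, this gives
\[
 b(f)\le\sum_Vn_V\sum_i\max(0,1-\rho_{V,i}),
\]
which is the assertion. \qed

\subsection{Polynomials and distance functions}

\begin{corollary}\label{c:poly}
Let $f\in\bC[x_0,\dots,x_n]$ have a Hessian determinant which is not identically zero. The following are equivalent:
\begin{enumerate}
\item[(a)] $f$ is tame;
\item[(b)] the general fibre of $f$ is homotopy equivalent to the general fibre of a general linear Morsification of $f$;
\item[(c)] $b_n(f)=m_f$;
\item[(d)] the space $\bC[x]\big/\sum_j(\partial_j-\partial f/\partial x_j)\,\bC[x]$ has dimension $m_f$.
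\end{enumerate}
\end{corollary}

\begin{proof}
If $f$ is tame, its gradient is finite over a neighbourhood of $0$. So $f$ and its small linear perturbations are tame, with total Milnor number $m_f$, and their general fibres are bouquets of $m_f$ spheres \cite{Bro}. This gives (b). Condition (b) implies (c) by \cite[Corollary 2.7]{MT}, and (c) implies (a) by Theorem \ref{t:main}. The space in (d) is the top cohomology of the algebraic de Rham complex with differential $d-df\wedge$. It has dimension $b_n(f)$ by \cite{DS}.
\end{proof}

Let now $X$ be smooth, and let $d_u(x):=\sum_j(x_j-u_j)^2$. The Morse number of $d_u$ is the Euclidean distance degree $\mathrm{EDdeg}(X)$ of \cite{DHOST}. It is positive whenever $X$ is defined over $\mathbb R$ and has a real point. Following \cite{JST}, the \emph{atypical discriminant} is the set of limits of data points $u_k$ such that $d_{u_k}$ has a critical point $x_k\in X$ with $\|x_k\|\to\infty$.

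\begin{corollary}\label{c:ed}
Let $X$ be smooth with $\mathrm{EDdeg}(X)>0$. A point $u$ lies in the atypical discriminant if and only if, for general $r\in\bC$,
\[
 b_{n+1}\bigl(X,X\cap\{d_u=r\}\bigr)<\mathrm{EDdeg}(X).
\]
The atypical discriminant is empty or a hypersurface, and its normal vectors are isotropic.
\end{corollary}

\begin{proof}
Take $f=\frac12\sum x_j^2$ and $\ell=\sum u_jx_j$. Then $f-\ell$ differs from $\frac12d_u$ by a constant, and the atypical discriminant is $\Delta$. All the assertions except the last follow from Theorem \ref{t:main}, applied to the functions $f-\ell$.

Along a component $\{s=0\}$ of $\Delta$, take a Morse point $x$ of rate $\rho>0$. By the proof of Lemma \ref{l:rates}, its leading term is a multiple of $s^{-\rho}\grad s$, and its critical value $c$ has order greater than $-\rho$. So $\sum x_j^2=2c+2\sum u_jx_j$ has a pole of order at most $\rho$. The coefficient of $s^{-2\rho}$ in this sum must vanish. Hence $\sum_j(\partial s/\partial u_j)^2=0$ on $\{s=0\}$.
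\end{proof}

\section{Examples}

\subsection{Example}
Let $f=x+x^2y$ be Broughton's polynomial, and let $\ell=\alpha x+\beta y$. The critical points of $f-\ell$ are given by $x^2=\beta$ and $y=(\alpha-1)/2x$. Thus $m_f=2$ and $\Delta=\{\beta=0\}$. Both points have rate $\frac12$, so the weight of $\Delta$ is $1$. The two escaping points together remove one cycle. Indeed, the general fibre of $f$ is $\bC^*$.

\subsection{Example}
Let $f=xy+\frac13x^3y^2$, as in \cite[\S5.2]{MT}. With $v=x^2y$, the Morse points of $f-t(\alpha x+\beta y)$ satisfy
\[
 y(1+v)=t\alpha,\qquad x\bigl(1+\tfrac23v\bigr)=t\beta,\qquad
 v(1+v)\bigl(1+\tfrac23v\bigr)^2=t^3\alpha\beta^2 .
\]
The point with $v\to0$ is bounded. The two points with $v\to-\frac32$ have rate $\frac12$, and the point with $v\to-1$ has rate $2$. Theorem \ref{t:rates} gives
\[
 b_1(f)\le4-\tfrac12-\tfrac12-1=2 .
\]
This bound is attained, since the function $xy$ identifies the fibre over $c\ne0$ with $\bC\setminus\{0,c\}$.

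\subsection{Example}\label{ex:xyz}
Let $f=xyz$. By homogeneity, both Morse points of a general linear Morsification converge to the origin, and Theorem \ref{t:rates} gives only $b_2(f)\le2$.

For $\ell=\alpha x+\beta y+\gamma z$, the Morse points satisfy $x^2=\beta\gamma/\alpha$ and the two symmetric equations. So $\Delta=\{\alpha\beta\gamma=0\}$, and along each of the three planes both rates are $\frac12$. Theorem \ref{t:main} gives $b_2(f)\le1$. Equality holds, since the general fibre is $(\bC^*)^2$.

\subsection{Example}\label{ex:zero}
The polynomial $f=x+(y+x^2)^2$ is a coordinate on $\bC^2$. The function $f-\alpha x-\beta y$ has a single critical point, given by $x=(\alpha-1)/2\beta$ and $y=\beta/2-x^2$. It escapes with rate $2$ along $\{\beta=0\}$. So $f$ is not tame, and $b_1(f)=0=m_f-1$.

Regard now the same $f$ as a polynomial in three variables. It is still not tame, but $m_f=b_2(f)=0$. The hypothesis $m_f>0$ in Theorem \ref{t:main} is therefore necessary. Theorem \ref{t:euler}(c) does detect the failure of tameness here. The general fibre of $f-\beta y$ is $\bC^*\times\bC$ for $\beta\ne0$, and it is $\bC^2$ for $\beta=0$.

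\end{document}
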